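# The $C_k$-stable closure of the metrizable spaces: splitting, intrinsic characterization, and the embedding order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Gabriyelyan identified the $C_k$-stable closures $\mathbf C_k[\mathfrak M_0]$ and $\mathbf C_k[\mathfrak M]$ of the separable metrizable and of the metrizable spaces with classes of subspaces of function spaces $C_k(X,Y)$. We show that the target $Y$ splits off, that closed subspaces suffice, and that both classes have intrinsic characterizations. For example, $Z\in\mathbf C_k[\mathfrak M_0]$ if and only if $Z$ is separable and its diagonal has a neighbourhood base ordered by the compact subsets of a separable metrizable space. We also determine exactly when $C_k(X)$ embeds in $C_k(X')$.

## 1. Introduction

Spaces are regular and $T_1$ unless stated otherwise. The letters $X,X',M,P$ denote nonempty separable metrizable spaces. We write $Z\hookrightarrow Z'$ if $Z$ embeds topologically in $Z'$. The space $C_k(X,Y)$ of continuous maps has the compact-open topology, and $C_k(X)=C_k(X,\mathbb R)$. The space $\mathcal K(M)$ of nonempty compact subsets of $M$ has the Vietoris topology.

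Let $\mathbf C_k[\mathfrak M]$ be the smallest class that contains all metrizable spaces and is closed under homeomorphisms, subspaces, countable sums, countable products, and function spaces $C_k(\cdot,\cdot)$ with Lindelöf domain. The class $\mathbf C_k[\mathfrak M_0]$ is generated in the same way by the separable metrizable spaces.

### Previously known results

**Theorem BG** (Banakh–Gabriyelyan [2, Theorem 1.3]). *A space belongs to $\mathbf C_k[\mathfrak M]$ (respectively $\mathbf C_k[\mathfrak M_0]$) if and only if it embeds in some $C_k(X,Y)$ with $Y$ metrizable (respectively separable metrizable).*

The same paper shows that all Ascoli $\aleph_0$-spaces lie in $\mathbf C_k[\mathfrak M_0]$, and that all members of this class are $\mathfrak P_0$-spaces and $P^{\omega_1}_\omega$-spaces. It also shows that if $C_k(X)\hookrightarrow C_k(X')$, then $X$ inherits local compactness and Polishness from $X'$.

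Gartside and Mamatelashvili [7] used the Tukey type of $\mathcal K(X)$ as an obstruction to such embeddings, and constructed $2^{\mathfrak c}$ incomparable Tukey types. Banakh [1] proved that separable uniform spaces with an $\omega^\omega$-base have countable networks. Feng and Nukala [6] proved that $\mathcal K(M)$-ordered local bases give countable local Pytkeev$^*$ networks.

To my knowledge, no intrinsic characterization of either class was known, nor an exact criterion for $C_k(X)\hookrightarrow C_k(X')$.

### New results

**Theorem A (splitting).** *For every metrizable $Y$,*
$$C_k(X,Y)\hookrightarrow Y^\omega\times C_k(X).$$
*If $X$ is infinite and $Y$ is separable, then $C_k(X,Y)\hookrightarrow C_k(X)$. In particular, $C_k(X)^\omega\hookrightarrow C_k(X)$ for infinite $X$.*

A family $(U_K)_{K\in\mathcal K(M)}$ is *decreasing* if $K\subset L$ implies $U_L\subset U_K$. A *$\mathcal K$-base* of a filter is a base of this form, for some $M$. Call a subset of a space *tame* if its neighbourhoods have a $\mathcal K$-base.

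The next notion uses no auxiliary space. Given a countable network $\mathcal N$ of $Z$, identify each open set $U$ with the point $\{N\in\mathcal N:N\subset U\}$ of the Cantor cube $2^{\mathcal N}$. Call $\mathcal N$ an *Ascoli network* if $Z$ has a subbase in which every compact subfamily has open intersection.

**Theorem B.** *For a space $Z$ the following are equivalent.*

1. *$Z\in\mathbf C_k[\mathfrak M_0]$.*
2. *$Z$ is homeomorphic to a closed subspace of some $C_k(X)$.*
3. *$Z$ is separable and its diagonal is tame in $Z^2$.*
4. *$Z$ is separable and has a compatible uniformity with a $\mathcal K$-base.*
5. *$Z$ has a countable network consisting of tame sets.*
6. *$Z$ has a countable network and all its subsets are tame.*
7. *$Z$ has a countable Ascoli network.*

This solves [2, Problem 6.9], which asks for an inner characterization, preferably by networks.

**Theorem C.** *For a space $Z$ the following are equivalent.*

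1. *$Z\in\mathbf C_k[\mathfrak M]$.*
2. *$Z$ is homeomorphic to a closed subspace of some $Y\times C_k(X)$ with $Y$ metrizable.*
3. *The topology of $Z$ is the supremum of two regular, not necessarily $T_0$, topologies $\tau_0,\tau_1$, where $(Z,\tau_0)$ has a $\sigma$-locally finite base and $(Z,\tau_1)$ has a countable network of tame sets.*

A continuous map is *compact-covering* if each compact subset of its target is the image of a compact set. Write $X\preceq X'$ if $X$ is a compact-covering image of a closed subspace of $X'\times\mathbb R$.

**Theorem D (embedding order).** *If $X'$ is infinite, then*
$$C_k(X)\hookrightarrow C_k(X')\iff X\preceq X'.$$
*For all $X,X'$ and all infinite cardinals $\kappa,\kappa'$,*
$$C_k(X,\ell_2(\kappa))\hookrightarrow C_k(X',\ell_2(\kappa'))\iff X\preceq X'\text{ and }\kappa\le\kappa'.$$

An *$\omega^\omega$-base* is a base $(U_\alpha)_{\alpha\in\omega^\omega}$ that is decreasing for the coordinatewise order.

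**Theorem E.** *A space embeds in $C_k(\omega^\omega)$ if and only if it is separable and has a compatible uniformity with an $\omega^\omega$-base.*

Section 7 answers the questions of [2] on topological sums, Ascoli $\aleph$-spaces, and Borel and projective classes. Section 8 shows that the two necessary conditions found in [2] are not jointly sufficient.

## 2. Standard facts

Each $C_k(X)$ is an $\aleph_0$-space [11], so it has a countable network. A space with a countable network is separable, hereditarily Lindelöf and normal, and it is metrizable if it is compact. We also use the following facts.

**(F1)** The union of a compact subfamily of $\mathcal K(M)$ is compact.

**(F2)** Let $K$ be compact in a metric space. If $F_n$ is a finite subset of the $2^{-n}$-neighbourhood of $K$ for each $n$, then $K\cup\bigcup_nF_n$ is compact. Hence, for any dense set $D$, the set $K$ lies in the closure of a relatively compact subset of $D$.

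**(F3)** If $X$ is a compact-covering image of $X'$, or a closed subspace of $X'$, then $C_k(X)$ embeds linearly in $C_k(X')$. In the first case, compose with the map. In the second, use Dugundji's extension operator, which is continuous for the compact-open topologies [10].

Fix a continuous surjection $\pi$ of $2^\omega$ onto the Hilbert cube $Q$. We write $\|f\|_K$ for the supremum norm on $K$.

## 3. Proof of Theorem A

The construction is a pointwise version of Kadec's renorming of a Banach space with a basis.

Embed $Y$ in the unit ball of a normed space. Fix a metric on $X$ and a countable dense set $D\subset X$. For $n\ge1$ take a locally finite partition of unity $(\lambda_{n,a})_{a\in D}$ such that $\lambda_{n,a}$ vanishes outside the ball $B(a,2^{-n})$. For $f\in C_k(X,Y)$ and $m\ge n$ define
$$
\begin{aligned}
E_nf(x)&=\sum_{a\in D}\lambda_{n,a}(x)f(a),&
T_{n,m}f(x)&=\max_{n\le k\le m}\|E_kf(x)-E_nf(x)\|,\\
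T_nf(x)&=\sup_{k\ge n}\|E_kf(x)-E_nf(x)\|,&
Tf(x)&=\sum_{n\ge1}2^{-n}T_nf(x).
\end{aligned}
$$
We show that $f\mapsto(f|_D,Tf)$ embeds $C_k(X,Y)$ in $Y^D\times C_k(X)$. This map is clearly injective.

**Continuity.** For compact $K\subset X$, let $F_n(K)$ be the finite set of those $a$ for which $\lambda_{n,a}$ does not vanish identically on $K$. By (F2), $K^*=K\cup\bigcup_nF_n(K)$ is compact. Uniform continuity of $f$ on $K^*$ gives $E_nf\to f$ uniformly on $K$. Thus $\|T_nf\|_K\to0$. Moreover,
$$\|f(x)-E_nf(x)\|\le T_nf(x)\le2,\qquad 0\le T_nf-T_{n,m}f\le T_mf. \tag{3.1}$$
So $T_nf$ is a limit of continuous functions, uniformly on compact sets. Hence $T_nf$ and $Tf$ are continuous. Finally, $\|Tf-Tg\|_K\le2\|f-g\|_{K^*}$, so our map is continuous.

**Continuity of the inverse.** Fix $f$, a compact set $K$, and $\varepsilon>0$. Choose $n$ with $\|T_nf\|_K<\varepsilon$, and put $\delta=2^{-n}\varepsilon$. Choose $m\ge n$ such that $\|T_kf\|_K<\delta$ for all $k\ge m$. Let $F=\bigcup_{k\le m}F_k(K)$, a finite subset of $D$.

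Suppose that $\|g-f\|_F<\delta$ and $\|Tg-Tf\|_K<\delta$. For $k\le m$, (3.1) gives, on $K$,
$$T_kg\ge T_{k,m}g\ge T_{k,m}f-2\delta\ge T_kf-3\delta.$$
For $k>m$ we have $T_kg\ge0\ge T_kf-\delta$ on $K$. Therefore, on $K$,
$$2^{-n}(T_ng-T_nf)=(Tg-Tf)+\sum_{k\ne n}2^{-k}(T_kf-T_kg)\le4\delta.$$
Hence $\|T_ng\|_K\le5\varepsilon$. By (3.1),
$$\|g-f\|_K\le\|T_ng\|_K+\|E_ng-E_nf\|_K+\|T_nf\|_K\le7\varepsilon.$$
This proves the first assertion.

For the second, it suffices to embed $\mathbb R^\omega\times C_k(X)$ in $C_k(X)$ when $X$ is infinite. If $X$ is compact, this product is separable metrizable, and the infinite-dimensional Banach space $C_k(X)$ contains a Hilbert cube. Otherwise $X$ has a countably infinite closed discrete subset $A$. A continuous linear extension operator gives
$$C_k(X)\cong\mathbb R^A\times\{f:f|_A=0\},$$
and so $C_k(X)\cong\mathbb R^\omega\times C_k(X)$. The last assertion is the case $Y=\mathbb R^\omega$. ∎

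## 4. Proofs of Theorems B and C

We may assume $Z\neq\emptyset$. Let $\mathcal J$ be the set of bounded open intervals with rational endpoints, with the discrete topology.

Call a family $(B_p)_{p\in P}$ of open subsets of $Z$ *admissible* if, for each compact $C\subset P$, the set
$$\{(p,z)\in C\times Z:z\in B_p\}$$
is open in $C\times Z$. By the tube lemma, $\bigcap_{p\in C}B_p$ is then open.

**Lemma 4.1.** *If $Z$ has a countable network and an admissible subbase $(B_p)_{p\in P}$, then $Z$ satisfies (6) and (7) of Theorem B.*

*Proof of (6).* The finite intersections of the sets $B_p$ form a base indexed by $P_1=\bigoplus_nP^n$. Countable unions of these basic sets form a family $(W_q)$ indexed by $P_1^\omega$. Both families are admissible, because compact sets meet only finitely many summands and have compact coordinate projections. Since $Z$ is hereditarily Lindelöf, every nonempty open set is some $W_q$.

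For nonempty $A\subset Z$, put $M=\{q:A\subset W_q\}$. The open sets $\bigcap_{q\in K}W_q$, for $K\in\mathcal K(M)$, form a $\mathcal K$-base of neighbourhoods of $A$. The empty set is trivially tame.

*Proof of (7).* Suppose first that $Z$ is compact, and let $\mathcal N$ be a countable base. Let $\mathcal C$ be a compact family of open sets and let $z\in\bigcap\mathcal C$. Finitely many sets $\{U:N\subset U\}$ with $z\in N\in\mathcal N$ cover $\mathcal C$. The intersection of these $N$ lies in $\bigcap\mathcal C$. So $\mathcal N$ is an Ascoli network.

Otherwise $Z$, being Lindelöf, contains a countably infinite closed discrete set $E$. Partition $E$ into two-point sets $A_{i,n}$, where $i\in\{0,1\}$ and $n\in\omega\cup\{*\}$. By normality choose disjoint open sets $G_0,G_1$ with $\bigcup_nA_{i,n}\subset G_i$. After reindexing through $\pi$, we may assume $P\subset2^\omega$.

Let $\mathcal S$ consist of the sets $S=(B_p\cup G_i)\setminus F$, with $p\in P$, $i\in\{0,1\}$ and $F\subset E$, that satisfy
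$$A_{i,*}\subset S,\qquad A_{1-i,*}\not\subset S,\qquad A_{i,n}\subset S\iff p(n)=1\quad(n\in\omega).$$
These sets are open. Let $z\in B_p$. For each $i$, form $F$ by choosing one point other than $z$ from $A_{1-i,*}$ and from each $A_{i,n}$ with $p(n)=0$. The resulting sets $S_0,S_1\in\mathcal S$ satisfy $z\in S_0\cap S_1\subset B_p$. So $\mathcal S$ is a subbase.

Let $\mathcal N$ be a countable network containing all the $A_{i,n}$. Then $(i,p)$ is a continuous function of $S\in\mathcal S\subset2^{\mathcal N}$. A compact subfamily of $\mathcal S$ therefore splits into two compact parts according to $i$. The intersection of each part has the form
$$\Big(G_i\cup\bigcap_{p\in C}B_p\Big)\setminus F$$
with $C\subset P$ compact and $F\subset E$. Such a set is open. ∎

The converse implications pass through the following condition.

> $(*)$ There are sets $N_i\subset Z$, for $i\in\omega$, and decreasing families $(G_i(K))_{K\in\mathcal K(M_i)}$ of neighbourhoods of $N_i$, such that whenever $O$ is open and $z\in O$, some $i$ and $K$ satisfy $z\in N_i\subset G_i(K)\subset O$.

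**Lemma 4.2.** *If $(*)$ holds, then $Z$ is homeomorphic to a closed subspace of some $C_k(X)$.*

*Proof.* For $f\in C(Z)$ define a code
$$c(f)\in\prod_{(i,I)\in\omega\times\mathcal J}\big(\mathcal K(M_i)\oplus\{\bot\}\big).$$
Here $c(f)(i,I)$ is some $K$ with $f(G_i(K))\subset I$ if such a $K$ exists, and is $\bot$ otherwise. Put $W_{i,I}=\{f:c(f)(i,I)\ne\bot\}$. Then:

* if $f(z)\in I$, there is $i$ with $z\in N_i$ and $f\in W_{i,I}$;
* if $g\in W_{i,I}$, then $g(N_i)\subset I$.

Hence $c$ is injective. Let $X$ be the set $C(Z)$ with the separable metrizable topology induced by $c$. Each $W_{i,I}$ is clopen in $X$. The two properties show that, for each $z$, the function $e(z):f\mapsto f(z)$ is continuous on $X$.

We claim that $e:Z\to C_k(X)$ is continuous. Fix $z\in Z$, a compact set $C\subset X$, and $\varepsilon>0$. Cover $C$ by finitely many sets $W_{i,I}$ that meet $C$, with $z\in N_i$ and $I$ of length less than $\varepsilon$. For each of them,
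$$L_{i,I}=\bigcup\{c(g)(i,I):g\in C\cap W_{i,I}\}$$
is compact by (F1). Every $g\in C\cap W_{i,I}$ maps $G_i(L_{i,I})$ into $I$. Thus $\|e(z')-e(z)\|_C\le\varepsilon$ for all $z'$ in the neighbourhood $\bigcap G_i(L_{i,I})$ of $z$. This proves the claim.

The $N_i$ form a network, so $Z$ is Lindelöf, hence Tychonoff and realcompact. Therefore the evaluation map $Z\to\mathbb R^{C(Z)}=\mathbb R^X$ is a closed embedding. It is the composition of $e$ with the continuous injection $C_k(X)\to\mathbb R^X$. So $e$ is a closed embedding. ∎

The network in the next lemma is modelled on the one used for $\omega^\omega$-bases in [1].

**Lemma 4.3.** *Each of (3) and (4) in Theorem B implies $(*)$.*

*Proof.* In either case there is a decreasing family $(U_K)_{K\in\mathcal K(M)}$ of symmetric neighbourhoods of the diagonal such that
$$\text{for every open }O\ni z\text{ there is }K\text{ with }U_K^3[z]\subset O. \tag{4.1}$$
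Powers denote composition of relations. For (4), symmetrize the given base. For (3), do the same, and check (4.1) as follows. Choose open sets with $z\in V_0$, $\overline{V_i}\subset V_{i+1}$ and $V_3=O$. Take
$$U_K\subset\bigcap_{i<3}\Big((V_{i+1}\times V_{i+1})\cup\big((Z\setminus\overline{V_i})\times(Z\setminus\overline{V_i})\big)\Big).$$
Then $U_K[V_i]\subset V_{i+1}$ for $i<3$, which gives (4.1).

Let $D=\{a_j:j\in\omega\}$ be dense in $Z$, and let $\mathcal V$ be a countable base of nonempty open sets in $\mathcal K(M)$. For $a\in D$ and $V\in\mathcal V$ put
$$N_{a,V}=\bigcap_{L\in V}U_L[a],\qquad G_{a,V}(K)=U_K[N_{a,V}].$$

Given $z\in O$, take $K$ as in (4.1) and a decreasing local base $(V_j)$ at $K$ consisting of members of $\mathcal V$. We claim that $z\in N_{a_j,V_j}$ for some $j$. If not, choose $L_j\in V_j$ with $(a_j,z)\notin U_{L_j}$. Since $L_j\to K$, the set $L=K\cup\bigcup_jL_j$ is compact. Then the neighbourhood $U_L[z]$ of $z$ misses $D$, which is impossible.

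For such a $j$ we have $N_{a_j,V_j}\subset U_K[a_j]\subset U_K^2[z]$. Hence $G_{a_j,V_j}(K)\subset O$. ∎

**Proof of Theorem B.** Assume (1). By Theorems BG and A, we may suppose $Z\subset C_k(X)$. The sets
$$B_{K,I}=\{f\in Z:f(K)\subset I\},\qquad (K,I)\in\mathcal K(X)\times\mathcal J,$$
form a subbase. To check admissibility, fix a compact set of indices, and let $L$ be the compact union of their first coordinates. If $f(K)\subset I$, choose an open $V\supset K$ and $\varepsilon>0$ such that the $\varepsilon$-neighbourhood of $f(V)$ lies in $I$. Then $g(K')\subset I$ whenever $K'\subset V\cap L$ and $\|g-f\|_L<\varepsilon$. So Lemma 4.1 gives (6) and (7).

Applying (1)⇒(6) to $Z^2$ gives (3). Condition (4) is witnessed by the entourages
$$\{(f,g):|f(x)-g(x)|<2^{-n}\text{ for all }(x,n)\in L\},\qquad L\in\mathcal K(X\times\omega).$$

Next assume (7), with witnessing subbase $\mathcal S$. We show that $\mathcal S$, indexed by itself, is admissible. Let $\mathcal C\subset\mathcal S$ be compact and $z\in S\in\mathcal C$. Choose $N\in\mathcal N$ with $z\in N\subset S$. The family $\mathcal C_N=\{S'\in\mathcal C:N\subset S'\}$ is clopen in $\mathcal C$, hence compact. So $\mathcal C_N\times\bigcap\mathcal C_N$ is a neighbourhood of $(S,z)$ contained in the membership relation. Lemma 4.1 now gives (6).

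Clearly (6)⇒(5)⇒$(*)$. By Lemma 4.3, (3) and (4) also imply $(*)$. Lemma 4.2 gives $(*)$⇒(2), and (2)⇒(1) is trivial. ∎

Conditions (5) and (4) give two local criteria.

**Corollary 4.4.** *A countable space lies in $\mathbf C_k[\mathfrak M_0]$ if and only if each of its points is tame. A separable topological group lies in $\mathbf C_k[\mathfrak M_0]$ if and only if its identity is tame.*

**Proof of Theorem C.** (1)⇒(2). By Theorems BG and A, we may suppose $Z\subset Y_1\times C_k(X)$ with $Y_1$ metrizable. Fix a countable dense set $D\subset X$, and put
$$Y=\{(y,f|_D):(y,f)\in Z\}\subset Y_1\times\mathbb R^D.$$
The map $(y,f)\mapsto((y,f|_D),f)$ embeds $Z$ in $Y\times C_k(X)$. Since $D$ is dense, its image is exactly the closed set $\{((y,h),f):f|_D=h\}$.

(2)⇒(3). Take the topologies induced by the two projections. Apply the Nagata–Smirnov theorem and Theorem B to the respective images of $Z$.

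(3)⇒(1). Let $Z_i$ be the $T_0$-quotient of $(Z,\tau_i)$. Open sets are saturated, so the hypotheses pass to these quotients. Thus $Z_0$ is metrizable, and $Z_1\in\mathbf C_k[\mathfrak M_0]$ by Theorem B. The diagonal map $Z\to Z_0\times Z_1$ induces the topology of the $T_1$-space $Z$, so it is an embedding. ∎

## 5. Proof of Theorem D

Fix a compatible metric $d$ and a dense sequence $(a_j)_{j\in\omega}$ in $X$. Call $A\subset\omega$ *small* if $\{a_j:j\in A\}$ is relatively compact in $X$. This ideal also appears in [6].

Let $S(X)=\omega\cup\{\infty\}$, where the points of $\omega$ are isolated and the neighbourhoods of $\infty$ are the complements of small sets. This countable space is Fréchet–Urysohn. Indeed, a non-small set contains an infinite set of indices of distinct points forming a closed discrete subset of $X$, and these indices converge to $\infty$.

**Proposition 5.1.** *The following are equivalent.*

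* (a) *$C_k(X)\hookrightarrow C_k(X',Y)$ for some metrizable $Y$.*
* (b) *$S(X)\hookrightarrow C_k(X',Y)$ for some metrizable $Y$.*
* (c) *$X\preceq X'$.*
* (d) *$C_k(X)$ embeds linearly in $C_k(X'\times\mathbb R)$.*

*Proof.* (a)⇒(b). Put $f_j(x)=\max\{0,1-2^jd(x,a_j)\}$. We claim that
$$A\text{ is small}\iff 0\notin\overline{\{f_j:j\in A\}}.$$
If $A$ is small, each $f_j$ with $j\in A$ takes the value $1$ on the compact closure of $\{a_i:i\in A\}$. Conversely, if $0$ is not in the closure, some compact set meets $B(a_j,2^{-j})$ for all $j\in A$. Then $A$ is small by (F2).

Since finite sets are small, the assignment $j\mapsto(f_j,2^{-j})$, $\infty\mapsto(0,0)$ embeds $S(X)$ in $C_k(X)\times\mathbb R$. By (a), this product embeds in $C_k(X',Y\times\mathbb R)$.

(b)⇒(c). Let $e$ be the embedding and $\rho$ a compatible metric on $Y$. Put $u_j(y)=\rho\big(e(j)(y),e(\infty)(y)\big)$ for $y\in X'$. Then
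$$A\text{ is small}\iff \exists L\in\mathcal K(X')\ \exists n\ \forall j\in A:\ \max_Lu_j>2^{-n}. \tag{5.1}$$
Regard $X$ as a subspace of $Q$, and let
$$R=\overline{\{(y,n,a_j):u_j(y)>2^{-n}\}}\subset X'\times\omega\times Q.$$

The last projection maps $R$ into $X$. To see this, let $(y_i,n,a_{j_i})\to(y,n,q)$ with $u_{j_i}(y_i)>2^{-n}$. Apply (5.1) with the compact set $L=\{y\}\cup\{y_i:i\in\omega\}$. It shows that $\{j_i:i\in\omega\}$ is small, and hence $q\in X$.

This projection is compact-covering. Given a compact $K\subset X$, (F2) provides a small $A$ with $K\subset\overline{\{a_j:j\in A\}}$. Take $L$ and $n$ from (5.1). The projection of the compact set $R\cap(L\times\{n\}\times Q)$ contains every $a_j$ with $j\in A$, so it contains $K$. Thus $R\cap(L\times\{n\}\times K)$ projects onto $K$.

Finally, pull $R$ back to $X'\times\omega\times2^\omega$ by the perfect map $\mathrm{id}\times\pi$. Since $\omega\times2^\omega$ embeds in $\mathbb R$ as a closed set, (c) follows.

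(c)⇒(d) is (F3). For (d)⇒(a), use $C_k(X'\times\mathbb R)\cong C_k(X',C_k(\mathbb R))$, where $C_k(\mathbb R)$ is separable metrizable. ∎

**Proof of Theorem D.** In both assertions, $X\preceq X'$ is necessary by Proposition 5.1. If $X\preceq X'$ and $X'$ is infinite, then Proposition 5.1 and Theorem A give
$$C_k(X)\hookrightarrow C_k(X',C_k(\mathbb R))\hookrightarrow C_k(X').$$

By Theorem A, $C_k(X',\ell_2(\kappa'))$ has network weight at most $\kappa'$. The space $C_k(X,\ell_2(\kappa))$ contains $\ell_2(\kappa)$, so $\kappa\le\kappa'$ is necessary. Conversely, if $X\preceq X'$, then
$$C_k(X,\ell_2(\kappa))\hookrightarrow\ell_2(\kappa)^\omega\times C_k(X)\hookrightarrow C_k\big(X',\ell_2(\kappa)^\omega\times C_k(\mathbb R)\big).$$
The last target is metrizable of weight $\kappa$. By Dowker's embedding theorem it embeds in $\ell_2(\kappa')$ whenever $\kappa\le\kappa'$. ∎

## 6. Proof of Theorem E

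Subspaces of $C_k(\omega^\omega)$ are separable, and the entourages
$$\{(f,g):|f(x)-g(x)|<2^{-\alpha(0)}\text{ for all }x\le\alpha\}$$
form an $\omega^\omega$-base of a compatible uniformity.

Conversely, let $(U_\alpha)$ be an $\omega^\omega$-base of a compatible uniformity on $Z$, and let $D\subset Z$ be countable and dense. For $p\in H=(\omega^\omega)^\omega$ put
$$\mathcal E_p=\{f\in[0,1]^Z:|f(x)-f(y)|\le2^{-n}\text{ for all }n\text{ and all }(x,y)\in U_{p(n)}\}.$$
These sets are equicontinuous and pointwise compact, and they increase with $p$. Their union is the set of all uniformly continuous maps $Z\to[0,1]$. Restriction to $D$ is injective on each $\mathcal E_p$, hence is a homeomorphism onto its image.

Let $R$ be the closure of $G=\{(p,f|_D):f\in\mathcal E_p\}$ in $H\times[0,1]^D$. Then $R$ is Polish. By (F2), any compact $C\subset R$ lies in the closure of a relatively compact subset of $G$. The first coordinates of that subset are bounded by some $q\in H$. Hence all second coordinates of points of $C$ belong to the compact set $\mathcal E_q|_D$.

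In particular, for each $(p,h)\in R$ the function $h$ has a unique continuous extension $\hat h$ to $Z$. Put $e(z)(p,h)=\hat h(z)$. On each compact $C$, the map $(p,h)\mapsto\hat h\in\mathcal E_q$ is continuous for the pointwise topology. So $e(z)$ is continuous on $R$. Equicontinuity of $\mathcal E_q$ shows that $e:Z\to C_k(R)$ is continuous. It is an embedding because the uniformly continuous functions generate the topology of $Z$.

Finally, embed $R$ in $Q$. The zero-dimensional Polish space $\pi^{-1}(R)$ maps perfectly onto $R$ and embeds in $\omega^\omega$ as a closed set. By (F3), $C_k(R)\hookrightarrow C_k(\omega^\omega)$. ∎

Gartside and Reznichenko [8] proved that $C_k(\omega^\omega)$ is stratifiable, and stratifiability is hereditary. This gives:

**Corollary 6.1.** *Every separable uniform space with an $\omega^\omega$-base is stratifiable. So is every separable topological group with an $\omega^\omega$-base at the identity.*

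## 7. Further problems of Banakh and Gabriyelyan

### Topological sums

Problem 6.10 of [2] asks whether $\mathbf C_k[\mathfrak M]$ is closed under arbitrary sums. The gluing and counting arguments below follow those used for Tukey types in [7].

**Theorem 7.1.** *The class $\mathbf C_k[\mathfrak M]$ is closed under sums of $\kappa$ spaces if and only if $\kappa\le\mathfrak c$. Some sum of $\mathfrak c^+$ countable Fréchet–Urysohn members of $\mathbf C_k[\mathfrak M_0]$ lies outside $\mathbf C_k[\mathfrak M]$.*

*Proof.* Let $Z_t\in\mathbf C_k[\mathfrak M]$ for $t\in T\subset[0,1]$. By Theorem C, $Z_t\hookrightarrow Y_t\times C_k(X_t)$ with $Y_t$ metrizable and $X_t\subset Q$. Each $\{t\}\times X_t$ is closed in
$$X=\bigcup_{t\in T}\{t\}\times X_t\subset[0,1]\times Q.$$
By (F3), $\bigoplus_tZ_t\hookrightarrow(\bigoplus_tY_t)\times C_k(X)$.

For fixed $X'$, the space $X'\times\mathbb R$ has $\mathfrak c$ closed subsets, and each has at most $\mathfrak c$ continuous maps into $Q$. Thus at most $\mathfrak c$ sets $X\subset Q$ satisfy $X\preceq X'$. Choose $\mathfrak c^+$ distinct nonempty sets $X_t\subset Q$. Each $S(X_t)$ embeds in $C_k(X_t)\times\mathbb R$. By Proposition 5.1, $\bigoplus_tS(X_t)$ embeds in no $C_k(X',Y)$ with $Y$ metrizable. ∎

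This sum is a paracompact Fréchet–Urysohn $\aleph$-space, and so is Ascoli. It therefore answers [2, Problem 6.6] even within paracompact spaces. The same count shows that $\mathbf C_k[\mathfrak M_0]$ has no universal space [2, Problem 6.11]. That conclusion can already be drawn from [7], and I do not claim it as new.

### Borel and projective classes

Problem 6.14 of [2] asks whether $X$ inherits the Borel or projective class of $X'$ when $C_k(X)\hookrightarrow C_k(X')$. Classes are computed in $Q$. Those below do not depend on the chosen embedding in $Q$.

**Theorem 7.2.**

1. *In ZFC, the classes $\boldsymbol\Sigma^0_\xi$ and $\boldsymbol\Pi^0_\xi$ for $2\le\xi<\omega_1$, and $\boldsymbol\Sigma^1_n$ for $n\ge1$, are inherited.*
2. *Under projective determinacy, all the classes $\boldsymbol\Pi^1_n$ and $\boldsymbol\Delta^1_n$ are inherited.*
3. *If $V=L$, then for each $n\ge1$ there are $X'\in\boldsymbol\Pi^1_n$ and $X\notin\boldsymbol\Pi^1_{n+1}$ with $C_k(X)\hookrightarrow C_k(X')$.*

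We use two published ZFC theorems. In both, $\Gamma$ is $\boldsymbol\Sigma^0_\xi$ or $\boldsymbol\Pi^0_\xi$.

* **Debs–Saint Raymond [5].** If $B\subset2^\omega\times2^\omega$ is in $\Gamma$, and the first projection $\mathrm{pr}:B\to\mathrm{pr}(B)$ is compact-covering, then $\mathrm{pr}(B)\in\Gamma$.
* **Saint Raymond** (see [9, 24.20]). If $X\subset Q$ and $\pi^{-1}(X)\in\Gamma$, then $X\in\Gamma$.

*Proof.* Let $\Gamma$ be a class from (1) or (2). Suppose $X'\in\Gamma$ and $C_k(X)\hookrightarrow C_k(X')$. Proposition 5.1 gives a compact-covering map $f:R\to X$ with $R\in\Gamma$. This settles $\boldsymbol\Sigma^1_n$. Regard $R$ and $X$ as subsets of $Q$, and put
$$A=\pi^{-1}(X),\qquad B=\{(s,t):\pi(t)\in R,\ f(\pi(t))=\pi(s)\}.$$
The graph of $f$ is homeomorphic to $R$, so $B\in\Gamma$. The projection $B\to A$ is compact-covering because $f$ is compact-covering and $\pi$ is perfect. The two quoted theorems now give (1).

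For (2) it suffices to treat $\Gamma=\boldsymbol\Pi^1_n$. We use a game of the kind introduced by Debs and Saint Raymond [3]. Fix a continuous surjection $t\mapsto L_t$ of $2^\omega$ onto $\mathcal K(2^\omega\times2^\omega)$. Players I and II alternately play bits, producing $s$ and $t$ respectively. Player II wins if
$$s\notin A\quad\text{or}\quad\big(L_t\subset B\text{ and }s\in\mathrm{pr}(L_t)\big).$$
The payoff set is projective.

Suppose I has a winning strategy. The sequences $s$ that it can produce form a compact set $K\subset A$. Player II defeats it by playing a $t$ with $L_t\subset B$ and $\mathrm{pr}(L_t)=K$. Hence II has a winning strategy, which gives a continuous map $s\mapsto t(s)$. Then
$$A=\{s:L_{t(s)}\subset B\text{ and }s\in\mathrm{pr}(L_{t(s)})\}\in\boldsymbol\Pi^1_n.$$
So $Q\setminus X=\pi(2^\omega\setminus A)$ is $\boldsymbol\Sigma^1_n$.

For (3), use the $\Sigma^1_2$-good well-order $<_L$ of $2^\omega$, which has type $\omega_1$ [12]. The relation "$w$ codes a well-order isomorphic to $\{y:y<_Lx\}$" is $\Sigma^1_2$. Uniformize it by a function $g:2^\omega\to2^\omega$ with $\Sigma^1_2$ graph. By the boundedness theorem for well-orders, every compact subset of this graph is countable.

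Choose $A\subset2^\omega$ in $\boldsymbol\Sigma^1_{n+1}\setminus\boldsymbol\Pi^1_{n+1}$, and let $X$ be the graph of $g|_A$. Then $X\in\boldsymbol\Sigma^1_{n+1}$. Also $X\notin\boldsymbol\Pi^1_{n+1}$, since
$$x\in A\iff\forall w\,\big(g(x)=w\Rightarrow(x,w)\in X\big).$$
A compact set lies in $X$ if and only if it is contained in the range of a sequence of points of $X$. Thus $\mathcal K(X)$ is $\boldsymbol\Sigma^1_{n+1}$. Write it as the projection of a $\boldsymbol\Pi^1_n$ set $W\subset\mathcal K(2^\omega\times2^\omega)\times\omega^\omega$. The space
$$X'=\{(K,v,z):(K,v)\in W,\ z\in K\}$$
is infinite and $\boldsymbol\Pi^1_n$. The map $(K,v,z)\mapsto z$ is compact-covering onto $X$. Theorem D now applies. ∎

**Corollary 7.3.** *Let $\Gamma$ be a class from Theorem 7.2(1), and let $X'\subset2^\omega$ be $\Gamma$-complete. Then $C_k(X)\hookrightarrow C_k(X')$ if and only if $X\in\Gamma$. In particular, $C_k(X)\hookrightarrow C_k(\mathbb Q)$ if and only if $X$ is $\sigma$-compact.*

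*Proof.* Only sufficiency remains. If $X\subset Q$ is in $\Gamma$, choose a continuous $r:2^\omega\to2^\omega$ with $r^{-1}(X')=\pi^{-1}(X)$. The set $\{(r(t),t):\pi(t)\in X\}$ is closed in $X'\times2^\omega$ and maps perfectly onto $X$. So $X\preceq X'$. For the last assertion, a countable dense subset of $2^\omega$ is $\boldsymbol\Sigma^0_2$-complete and homeomorphic to $\mathbb Q$. ∎

Thus $C_k(\omega^\omega)$ does not embed in $C_k(\mathbb Q)$, although $\mathcal K(\omega^\omega)$ is Tukey below $\mathcal K(\mathbb Q)$ (Fremlin; see [4]). The criterion in Theorem D is therefore strictly finer than the Tukey obstruction.

## 8. The earlier necessary conditions do not suffice

For an ideal $\mathcal I$ of compact subsets of $2^\omega$ containing the singletons, let $C_{\mathcal I}(2^\omega)$ be $C(2^\omega)$ with uniform convergence on the members of $\mathcal I$. By [2, Theorems 3.2 and 4.5]:

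* it is a $\mathfrak P_0$-space if $\mathcal I$ contains each compact $B$ for which $B\setminus A$ is countable and discrete for some $A\in\mathcal I$;
* it is a $P^{\omega_1}_\omega$-space if, among any $\omega_1$ members of $\mathcal I$, infinitely many lie in a single member of $\mathcal I$.

**Proposition 8.1.** *Some $\mathfrak P_0$-space is a $P^{\omega_1}_\omega$-space but does not belong to $\mathbf C_k[\mathfrak M_0]$.*

*Proof.* Let $\mathcal I$ consist of the compact sets of finite Cantor–Bendixson rank. If $B\setminus A$ is discrete, then the derived set of $B$ lies in $A$. So the first condition holds.

Among $\omega_1$ members of $\mathcal I$, uncountably many have empty $n$-th derivative for the same $n$. Some sequence $(A_i)$ of these, with distinct indices, converges in $\mathcal K(2^\omega)$ to one of them, say $A$. The set $B=A\cup\bigcup_iA_i$ is compact. The family $(A_i)$ is locally finite outside $A$, so $B^{(n)}\subset A$ and $B\in\mathcal I$. So the second condition holds.

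Suppose $(U_K)_{K\in\mathcal K(M)}$ is a $\mathcal K$-base at $0$ in $C_{\mathcal I}(2^\omega)$. For each $x\in2^\omega$ choose $K_x$ with $U_{K_x}\subset\{f:|f(x)|<1\}$. The uncountable separable metrizable space $\{(x,K_x):x\in2^\omega\}$ contains a copy of $\mathbb Q$, and hence a compact set of infinite rank. The first projection $A$ of that compact set is homeomorphic to it, so $A\notin\mathcal I$. By (F1), $L=\bigcup_{x\in A}K_x$ is compact.

There is $B\in\mathcal I$ such that $U_L$ contains every function vanishing on $B$. Choose $x\in A\setminus B$ and such a function with $f(x)=1$. This contradicts $U_L\subset U_{K_x}$. So $\{0\}$ is not tame, and Theorem B applies. ∎
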